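\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[A short proof of a necessary condition for Sobolev extension]
{A short proof of the weighted perimeter condition for Sobolev extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Garc\'ia-Bravo, Rajala and Takanen: for $1<p<2$, every measurable subset of an $L^{1,p}$-extension domain $\Omega\subset\R^n$ extends to $\R^n$ with control on its perimeter weighted by $\dist(\cdot,\partial\Omega)^{1-p}$. Outside $\Omega$ the extended set is a superlevel set of a Sobolev extension. The proof also lowers the power of the norm of the extension operator in the estimate from $n+p+\varepsilon$ to $n+p-n/p$.
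\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a domain $\Omega\subset\R^n$, let $L^{1,p}(\Omega)$ be the space of locally integrable functions with distributional gradient in $L^p(\Omega)$. One calls $\Omega$ an $L^{1,p}$-extension domain if there is a map $E\colon L^{1,p}(\Omega)\to L^{1,p}(\R^n)$, not necessarily linear, such that
\[
Eu|_\Omega=u\qquad\text{and}\qquad \|\nabla Eu\|_{L^p(\R^n)}\le \|E\|\,\|\nabla u\|_{L^p(\Omega)}
\]
for all $u$, where $\|E\|<\infty$ denotes the best constant. Note that $\|E\|\ge1$. The classical sufficient conditions for extending Sobolev functions are found in \cite{Stein,Jones}. Here we are concerned with necessary ones.

The best known necessary condition is the measure density condition \cite{HKT}. Much more is known for bounded simply connected planar domains. By a theorem of Koskela, Rajala and Zhang \cite{KRZ}, such a domain has the extension property for a given $1<p<2$ precisely when any two points $x,y$ of its complement are joined in the complement by a curve $\gamma$ with
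\[
\int_\gamma\dist(z,\partial\Omega)^{1-p}\,ds(z)\le C|x-y|^{2-p}.
\]
In higher dimensions the role of curves is taken by boundaries of sets. Burago and Maz'ya \cite{BM} described the extension of functions of bounded variation through the extension of sets of finite perimeter. Garc\'ia-Bravo and Rajala \cite{GR} characterized bounded $W^{1,1}$-extension domains by requiring in addition that the extended set has no perimeter on $\partial\Omega$. For $1<p<2$, Garc\'ia-Bravo, Rajala and Takanen \cite[Theorem 1.1]{GRT} showed that a weighted version of this property is necessary. We prove their theorem in the following slightly stronger form, where $\partial^M$ is the measure theoretic boundary.

\begin{theorem}\label{thm:main}
Let $1<p<2$, and let $\Omega\subset\R^n$ be an $L^{1,p}$-extension domain with extension operator $E$. For every measurable $A\subset\Omega$ there is a measurable $\widetilde A\subset\R^n$ such that $\widetilde A\cap\Omega=A$ and
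\begin{equation}\label{eq:main}
\int_{\partial^M\widetilde A}\dist(z,\partial\Omega)^{1-p}\,d\HH^{n-1}(z)
\le C(n,p)\|E\|^{n+p-\frac np}\int_{\Omega\cap\partial^MA}\dist(z,\partial\Omega)^{1-p}\,d\HH^{n-1}(z).
\end{equation}
\end{theorem}

In \cite{GRT} the constant is $C(n,p,\varepsilon)\|E\|^{n+p+\varepsilon}$ with $\varepsilon>0$ arbitrary. Since $\|E\|\ge1$, that statement follows from Theorem \ref{thm:main}. The domain may be unbounded. The weight is $+\infty$ on $\partial\Omega$, so \eqref{eq:main} includes the assertion that $\HH^{n-1}(\partial^M\widetilde A\cap\partial\Omega)=0$ whenever the right-hand side is finite.

The only earlier proof we know is the one in \cite{GRT}. It replaces $A$ by a union of Whitney cubes and builds $\widetilde A$ by a majority rule on the Whitney cubes of $\R^n\setminus\overline\Omega$. The new boundary is estimated cube by cube. A separate three-part analysis of densities at boundary points then shows that no perimeter has been placed on $\partial\Omega$.

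None of these steps is needed below. We smooth $\chi_A$ to a function $u$ and add to $A$ the part of a superlevel set of $Eu$ lying outside $\Omega$. By the coarea formula and H\"older's inequality, the cost is controlled by the integral of $\dist(\cdot,\partial\Omega)^{-p}$ over the part of $\R^n\setminus\Omega$ where $Eu$ takes values in a suitable interval. This integral is estimated by Fubini's theorem, with no distinction between $\partial\Omega$ and the exterior of $\Omega$.

Several of the ideas are borrowed. The scheme of smoothing, extending and choosing a level is the one used for $p=1$ in \cite{GR}, where no weight has to be controlled. Whitney smoothing, measure density and the maximal theorem are all used in \cite{GRT} as well. Our estimate \eqref{eq:double} is a variant of an inequality of Nguyen \cite[Theorem 2]{Nguyen}, and we prove it by the known maximal function argument; see also \cite{BVY}. The results we use without proof are the standard facts on Sobolev functions, $BV$ functions and Whitney cubes stated in Section \ref{sec:prelim}.

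\section{Preliminaries}\label{sec:prelim}

The letter $C$ stands for a positive constant that depends only on $n$ and $p$ and may vary from one occurrence to the next. We write $|F|$ for the Lebesgue measure of $F$, $B(x,r)$ for an open ball, $\ell(Q)$ for the side length of a cube, and $\|\cdot\|_p$ for the norm of $L^p(\R^n)$. For a domain $\Omega\ne\R^n$ we put
\[
\delta(x)=\dist(x,\partial\Omega),\qquad x\in\R^n.
\]
Negative powers of $\delta$ equal $+\infty$ on $\partial\Omega$, and $0\cdot\infty=0$.

\subsection{Sets of finite perimeter}

The measure theoretic boundary $\partial^MF$ of a measurable set $F$ consists of the points of $\R^n$ at which $F$ has neither density $0$ nor density $1$. The variation measure of a function $f\in BV_{loc}$ is denoted by $\|Df\|$.

Let $U$ be open, and suppose that $\HH^{n-1}(K\cap\partial^MF)<\infty$ for all compact $K\subset U$. By the theorems of Federer and De Giorgi \cite[4.5.6 and 4.5.11]{Federer}, $\chi_F\in BV_{loc}(U)$, and in $U$ the measure $\|D\chi_F\|$ is the restriction of $\HH^{n-1}$ to $\partial^MF$. On an open cube $Q$ with $\overline Q\subset U$, the Poincar\'e inequality \cite[Theorem 3.44]{AFP} therefore reads
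\begin{equation}\label{eq:poincare}
\int_Q\Big|\chi_F-\frac{|F\cap Q|}{|Q|}\Big|\,dx\le C\ell(Q)\,\HH^{n-1}(Q\cap\partial^MF).
\end{equation}
Likewise, for $f\in BV_{loc}(\R^n)$ and a Borel function $\omega\colon\R^n\to[0,\infty]$, the coarea formula \cite[Theorem 3.40]{AFP} reads
\begin{equation}\label{eq:coarea}
\int_{-\infty}^{\infty}\int_{\partial^M\{f>t\}}\omega\,d\HH^{n-1}\,dt=\int_{\R^n}\omega\,d\|Df\|.
\end{equation}

\subsection{Whitney partition of unity}

Let $\Omega\neq\R^n$ be a domain. Slightly enlarging its Whitney cubes, one obtains open cubes $Q_i$ with $\overline{Q_i}\subset\Omega$, forming a locally finite cover of $\Omega$, and functions $\psi_i\in C_c^\infty(Q_i)$ such that
\begin{itemize}
\item[(W1)] $\sum_i\chi_{Q_i}\le C$;
\item[(W2)] $C^{-1}\ell(Q_i)\le\delta\le C\ell(Q_i)$ on $Q_i$;
\item[(W3)] $0\le\psi_i\le1$, $|\nabla\psi_i|\le C/\ell(Q_i)$, and $\sum_i\psi_i=1$ in $\Omega$.
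\end{itemize}
See \cite[Chapter VI, \S1]{Stein}.

\subsection{Size estimates}

Let $1<p<n$ and $v\in L^{1,p}(\R^n)$. For all $x,y$ outside a set of measure zero,
\begin{equation}\label{eq:pointwise}
|v(x)-v(y)|\le|x-y|\big(G(x)+G(y)\big),\qquad\text{where }\|G\|_p\le C\|\nabla v\|_p.
\end{equation}
Here $G$ is a dimensional multiple of the Hardy--Littlewood maximal function of $|\nabla v|$; see \cite{Hajlasz}.

By the Sobolev inequality there is a number $c_v\in\R$ with $\|v-c_v\|_{np/(n-p)}\le C\|\nabla v\|_p$. (This is the Sobolev--Poincar\'e inequality on $B(0,k)$, \cite[Section 4.5.2]{EG}, in the limit $k\to\infty$.) We only use its weak form
\begin{equation}\label{eq:sobolev}
\big|\{|v-c_v|\ge t\}\big|^{1-\frac pn}\le Ct^{-p}\|\nabla v\|_p^p,\qquad t>0.
\end{equation}

Finally we need the measure density condition of \cite{HKT}, with the dependence on $\|E\|$ given in \cite[Proposition 2.2]{GRT2}. We use it also for large radii (compare \cite[Lemma 10]{FKM}), so we include a proof. It is the usual cut-off argument, with the iteration replaced by an infimum.

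\begin{proposition}\label{prop:density}
Let $1<p<n$ and let $\Omega\subset\R^n$ be an $L^{1,p}$-extension domain. If $z\in\Omega$ and $r>0$ satisfy $|\Omega\cap B(z,r)|\le\frac12|\Omega|$, then
\[
r^n\le C\|E\|^n|\Omega\cap B(z,r)|.
\]
\end{proposition}

\begin{proof}
Put $m(s)=|\Omega\cap B(z,s)|$ and $\theta=\inf_{0<s\le r}s^{-n}m(s)$. Since $\Omega$ is open, $\theta>0$. Given $0<s\le r$, take a $(2/s)$-Lipschitz function $\zeta$ that equals $1$ on $B(z,s/2)$ and $0$ outside $B(z,s)$. As $|\Omega\setminus B(z,s)|\ge m(s)$, the function $v=E(\zeta|_\Omega)$ takes each of the values $0$ and $1$ on a set of measure at least $m(s/2)$. One of these values differs from $c_v$ by at least $\frac12$, so \eqref{eq:sobolev} gives
\[
\big(\theta(s/2)^n\big)^{1-\frac pn}\le m(s/2)^{1-\frac pn}\le C\|E\|^ps^{-p}m(s).
\]
Divide by $s^{n-p}$ and take the infimum over $s$. This yields $\theta^{1-p/n}\le C\|E\|^p\theta$, and hence $1\le C\|E\|^n\theta\le C\|E\|^nr^{-n}m(r)$.
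\end{proof}

\section{Proof of the weighted perimeter condition}

The argument rests on three lemmata. We state each at the point where it is used, and prove them once the theorem has been deduced.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\Omega\ne\R^n$ and that
\[
I:=\int_{\Omega\cap\partial^MA}\delta^{1-p}\,d\HH^{n-1}<\infty,
\]
since otherwise $\widetilde A=A$ will do. The weight $\delta^{1-p}$ has a positive lower bound on every bounded set, so $\chi_A\in BV_{loc}(\Omega)$.

If $n=1$, then $\Omega$ is an interval and $\Omega\cap\partial^MA$ does not accumulate at a finite endpoint. Thus $\chi_A$ is almost everywhere constant in $\Omega$ near such an endpoint, and continuing it by that constant gives $\partial^M\widetilde A=\Omega\cap\partial^MA$. From now on $n\ge2$, so that $p<n$.

We begin by smoothing $\chi_A$. One function $g$ will control both the gradient of the smoothing and the error made.

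\begin{lemma}\label{lem:smooth}
There is $u\in C^\infty(\Omega)$ such that the function $g=|\nabla u|+|u-\chi_A|/\delta$ satisfies
\[
\int_\Omega g\,\delta^{1-p}\,dx\le CI\qquad\text{and}\qquad\int_\Omega g^p\,dx\le CI.
\]
\end{lemma}

Set $g=0$ outside $\Omega$. Let $v$ be a Borel representative of $Eu$ that agrees with $u$ everywhere in $\Omega$. Then
\begin{equation}\label{eq:energy}
\|\nabla v\|_p^p\le C\|E\|^pI.
\end{equation}
Let $J=(\frac15,\frac25)$ if $c_v\ge\frac12$, and $J=(\frac35,\frac45)$ otherwise. In both cases
\begin{equation}\label{eq:gap}
\dist\big(J,\{0,1,c_v\}\big)\ge\tfrac1{10}.
\end{equation}
The main estimate concerns the set
\[
S=\{x\in\R^n\setminus\Omega\,:\,v(x)\in J\}.
\]

\begin{lemma}\label{lem:S}
We have $\displaystyle\int_S\delta^{-p}\,dx\le C\|E\|^{n+p}I$.
\end{lemma}

Define a Borel measure on $\R^n$ by
\[
\mu(F)=\HH^{n-1}(F\cap\Omega\cap\partial^MA)+10\int_Fg\,dx+5\int_{F\cap S}|\nabla v|\,dx.
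\]
The two lemmata, H\"older's inequality and \eqref{eq:energy} give
\begin{equation}\label{eq:mu}
\int_{\R^n}\delta^{1-p}\,d\mu\le CI+5\|\nabla v\|_p\Big(\int_S\delta^{-p}\,dx\Big)^{1-\frac1p}\le C\|E\|^{n+p-\frac np}I,
\end{equation}
because $1+(n+p)(1-\frac1p)=n+p-\frac np$. In particular, $\mu$ is finite on bounded sets.

Let $\varphi\colon\R\to[0,1]$ be the continuous function that is $0$ to the left of $J$, has slope $5$ on $J$, and is $1$ to the right of $J$. Put
\[
f=\begin{cases}\chi_A&\text{in }\Omega,\\ \varphi\circ v&\text{in }\R^n\setminus\Omega.\end{cases}
\]

\begin{lemma}\label{lem:glue}
We have $f\in BV_{loc}(\R^n)$ and $\|Df\|\le\mu$.
\end{lemma}

By this lemma and the coarea formula \eqref{eq:coarea}, there is $t\in(0,1)$ for which $\widetilde A=\{f>t\}$ satisfies
\[
\int_{\partial^M\widetilde A}\delta^{1-p}\,d\HH^{n-1}\le\int_{\R^n}\delta^{1-p}\,d\mu.
\]
Since $f=\chi_A$ in $\Omega$, we have $\widetilde A\cap\Omega=A$, and \eqref{eq:main} follows from \eqref{eq:mu}.
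\end{proof}

It remains to prove the lemmata.

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Let $a_i=|A\cap Q_i|/|Q_i|$ and $u=\sum_ia_i\psi_i$. In $\Omega$ we have $\sum_i\psi_i=1$ and $\sum_i\nabla\psi_i=0$, so
\[
u-\chi_A=\sum_i(a_i-\chi_A)\psi_i\qquad\text{and}\qquad\nabla u=\sum_i(a_i-\chi_A)\nabla\psi_i.
\]
By (W1)--(W3) it follows that
\[
g\le\frac C\delta\sum_i|\chi_A-a_i|\chi_{Q_i}\le\frac C\delta.
\]
The first of these bounds, together with \eqref{eq:poincare}, (W1) and (W2), yields
\[
\int_\Omega g\,\delta^{1-p}\,dx\le C\sum_i\ell(Q_i)^{-p}\int_{Q_i}|\chi_A-a_i|\,dx
\le C\sum_i\ell(Q_i)^{1-p}\HH^{n-1}(Q_i\cap\partial^MA)\le CI.
\]
The second gives $g^p\le Cg\,\delta^{1-p}$, which proves the other claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:S}]
We first show that every $x\in\R^n\setminus\Omega$ satisfies
\begin{equation}\label{eq:kernel}
\delta(x)^{-p}\le C\|E\|^n\int_\Omega\frac{dy}{|x-y|^{n+p}}+\frac C{|\Omega|}\int_\Omega\frac{dy}{|x-y|^p},
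\end{equation}
where the last term is omitted if $|\Omega|=\infty$. Let $r>\delta(x)$ and pick $z\in\Omega\cap B(x,r)$. Then $|x-y|<2r$ for all $y\in\Omega\cap B(z,r)$. If $|\Omega\cap B(z,r)|\le\frac12|\Omega|$, the first term on the right of \eqref{eq:kernel} is at least $r^{-p}$ by Proposition \ref{prop:density}, provided $C$ is large enough. Otherwise $|\Omega|<\infty$, and the second term is at least $r^{-p}$ provided $C\ge2^{p+1}$. Letting $r\searrow\delta(x)$ proves \eqref{eq:kernel}, also when $\delta(x)=0$.

We now integrate the two terms over $x\in S$. For the first, let $h=G+g$ with $G$ as in \eqref{eq:pointwise}. By \eqref{eq:energy} and Lemma \ref{lem:smooth}, $\|h\|_p^p\le C\|E\|^pI$. If $x\in S$ and $y\in\Omega$, then $\delta(y)\le|x-y|$, and so $|u(y)-\chi_A(y)|\le|x-y|g(y)$. Hence, by \eqref{eq:gap}, almost every $(x,y)\in S\times\Omega$ satisfies
\[
\tfrac1{10}\le|v(x)-\chi_A(y)|\le|v(x)-v(y)|+|u(y)-\chi_A(y)|\le|x-y|\big(h(x)+h(y)\big).
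\]
Thus $|x-y|h(x)\ge\frac1{20}$ or $|x-y|h(y)\ge\frac1{20}$. By symmetry and polar coordinates,
\begin{equation}\label{eq:double}
\int_S\int_\Omega\frac{dy\,dx}{|x-y|^{n+p}}
\le2\int_{\R^n}\int_{\{y\,:\,|x-y|h(x)\ge1/20\}}\frac{dy\,dx}{|x-y|^{n+p}}
=C\|h\|_p^p\le C\|E\|^pI.
\end{equation}

For the second term, \eqref{eq:gap} gives $S\subset\{|v-c_v|\ge\frac1{10}\}$, so $|S|^{1-p/n}\le C\|E\|^pI$ by \eqref{eq:sobolev} and \eqref{eq:energy}. Among sets of measure $|S|$, the integral of $x\mapsto|x-y|^{-p}$ is largest over the ball centred at $y$. As $p<n$, we obtain
\begin{equation}\label{eq:far}
\int_S\frac{dx}{|x-y|^p}\le C|S|^{1-\frac pn}\le C\|E\|^pI\qquad\text{for every }y\in\Omega.
\end{equation}
The lemma follows from \eqref{eq:kernel}, \eqref{eq:double}, \eqref{eq:far} and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
The truncation $w=\varphi\circ v$ belongs to $L^{1,p}(\R^n)$, and $|\nabla w|=5|\nabla v|\chi_{\{v\in J\}}$ almost everywhere. Since $\varphi$ is $5$-Lipschitz and fixes $0$ and $1$, we also have $|w-\chi_A|\le5|u-\chi_A|$ in $\Omega$.

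For $k\in\N$ let $\eta_k=\chi_\Omega\min\{1,\max\{0,k\delta-1\}\}$. This Lipschitz function vanishes in a neighbourhood of $\R^n\setminus\Omega$. Its gradient has length at most $k$ and vanishes where $\delta>2/k$, so $|\nabla\eta_k|\le2/\delta$ almost everywhere in $\Omega$. By the product rule, $f_k=\eta_k\chi_A+(1-\eta_k)w$ belongs to $BV_{loc}(\R^n)$ and
\[
Df_k=\eta_kD\chi_A+\big((1-\eta_k)\nabla w+(\chi_A-w)\nabla\eta_k\big)\,dx.
\]
The vector field in parentheses has length at most $10g$ almost everywhere in $\Omega$, and at most $5|\nabla v|\chi_S$ almost everywhere in $\R^n\setminus\Omega$. Therefore $\|Df_k\|\le\mu$ for all $k$. Since $0\le f_k\le1$ and $f_k\to f$ pointwise, every $\xi\in C_c^\infty(\R^n;\R^n)$ satisfies
\[
\int_{\R^n}f\dive\xi\,dx=\lim_{k\to\infty}\int_{\R^n}f_k\dive\xi\,dx\le\int_{\R^n}|\xi|\,d\mu.
\]
As $\mu$ is a Radon measure, this says that $f\in BV_{loc}(\R^n)$ and $\|Df\|\le\mu$.
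\end{proof}

\end{document}
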